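# When do staggered sheaves have enough projectives?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Achar's paper [A2] asserts that staggered sheaves, for a recessed and split s-structure, always have enough projectives and injectives. We show that this is false, even on the nilpotent cone of $\mathfrak{sl}_4$, and replace it by a necessary and sufficient criterion that does not assume splitness. We prove a stronger form of the assertion for a class that includes toric varieties, partial flag varieties and non-split examples. We also obtain the optimal uniform bound on the Loewy length of staggered sheaves.

## 1. Introduction

Let $k$ be an algebraically closed field and $G$ a linear algebraic group. Let $X$ be a separated $G$-scheme of finite type with finitely many orbits and enough equivariant vector bundles. Sheaves on $X$ and subsets of $X$ are $G$-equivariant unless stated otherwise.

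An s-structure assigns an integer $\operatorname{step}V$ to each irreducible vector bundle $V$ on each orbit $C$. This integer is the weight of a cocharacter $\phi_C$ of the stabilizer group scheme $H_C$ (Lemma 2.1). Let $R_C\subset H_C$ be the centralizer of $\phi_C$.

As in [A2], we always assume that the s-structure is *recessed*: the composition factors of each conormal bundle have negative step. Any s-structures on the orbits with this property glue to one on $X$ [AS, Theorem 1.1]. The s-structure is *split* if every $R_C$ is linearly reductive. We call it *virtually split* if every $(R_C)_{\rm red}^\circ$ is linearly reductive. This is strictly weaker in positive characteristic.

Each *perversity* $r$, meaning an integer-valued function on the set of orbits, defines the category $\mathcal M_r(X)\subset D^b_G(X)$ of staggered sheaves.

### Previous results

Achar [A1] and Achar–Treumann [AT1] constructed $\mathcal M_r(X)$, proved that it has finite length, and classified its simple objects $IC(C,V)$. Achar [A2] constructed standard and costandard objects. His Theorem 8.1, repeated in [A3, Theorem 6.3], states that $\mathcal M_r(X)$ has enough projectives and injectives for every recessed split s-structure and every $r$. I know of no later improvement or correction.

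For recollements with finitely many simple objects, existence criteria for projectives are due to Cipriani–Woolf [CW] and Wiggins [W]. Staggered categories usually have infinitely many simple objects, and this makes a real difference.

### New results

**Theorem A.** Theorem 8.1 of [A2] is false.

1. For the affine group acting on $\mathbb P^1$, in any characteristic, there is a recessed split s-structure such that $\mathcal M_0(\mathbb P^1)$ has neither enough projectives nor enough injectives.
2. Let $\operatorname{char}k=0$ and let $SL_n\times\mathbb G_m$ act on the nilpotent cone $\mathcal N\subset\mathfrak{sl}_n$, with $n\ge2$. Recessed split s-structures exist. If $n\le3$, each gives enough projectives and injectives for every $r$. If $n\ge4$, then $\mathcal M_0(\mathcal N)$ fails to have enough projectives for *every* recessed s-structure.

To state the criterion, let $U_C$ be the smallest open set containing $C$. The orbit $C$ is closed in $U_C$. With $j:U_C\setminus C\hookrightarrow U_C$, put
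$$J_CF=Rj_*(F|_{U_C\setminus C}).$$
An irreducible bundle on $C$ *occurs* in a quasi-coherent sheaf on $U_C$ if it is a subquotient of that sheaf.

**Theorem B.** $\mathcal M_r(X)$ has enough projectives if and only if both of the following hold:

- the s-structure is virtually split;
- for every orbit $C$, each irreducible $V$ on $C$ occurs in $\mathcal H^{r(C)-\operatorname{step}V}(J_CS)$ for only finitely many simple $S\in\mathcal M_r(X)$.

The criterion for enough injectives is the same, with $\mathcal H^{r(C)-\operatorname{step}V-1}$.

**Theorem C.** The following are equivalent.

- (a) $\mathcal M_r(X)$ has enough projectives for every $r$.
- (b) $\mathcal M_r(X)$ has enough injectives for every $r$.
- (c) The s-structure is virtually split, and for *one* $r$ and all $C,V,i$, the bundle $V$ occurs in $\mathcal H^i(J_CS)$ for only finitely many simple $S\in\mathcal M_r(X)$.
- (d) The s-structure is virtually split, and for every $r$, each object of $D^b_G(X)$ has nonzero morphisms to or from only finitely many simple objects of $\mathcal M_r(X)$.

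The next theorem gives a geometric sufficient condition.

**Theorem D.** Let the s-structure be virtually split. Suppose each pair of orbits $C\subset\partial C'$ satisfies one of the following.

- (i) $H_C^\circ$ is linearly reductive.
- (ii) There is a subgroup $\Lambda\subset\operatorname{Pic}^G(X)$, whose members have step $0$ on every orbit, such that $\Lambda\to\operatorname{Pic}^G(C)$ has finite kernel and $\Lambda$ has finitely many orbits on the irreducible bundles of each given step on $C'$.

Then (a)–(d) hold.

Condition (i) covers every recessed s-structure when $G^\circ$ is a torus, including those on toric varieties [T]. It also gives non-split cases, such as $\mathbb G_m^n\rtimes S_n$ acting on $\mathbb A^n$ in characteristic $p\le n$.

Condition (ii) covers all partial flag varieties and their Schubert varieties with the s-structure of [AS]. There all the $\phi_C$ equal a single cocharacter $\phi$ of the maximal torus, and we take $\Lambda=\{\mathcal O\otimes\lambda:\langle\lambda,\phi\rangle=0\}$.

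The last theorem holds whether or not there are enough projectives. Let $h$ be the maximal length of a chain $C_0<\dots<C_h$ in the closure order.

**Theorem E.** Let the s-structure be virtually split and let $r$ be arbitrary.

1. Every object of $\mathcal M_r(X)$ has Loewy length at most $(\ell+1)^{h+1}-1$, where $\ell<\infty$ is the largest Loewy length of the categories $\operatorname{Rep}R_C$. In the split case the bound is $2^{h+1}-1$.
2. For every $h$, the bound $2^{h+1}-1$ is attained on the toric variety $(\mathbb P^1)^h$, for a suitable perversity.
3. Every Serre subcategory containing only finitely many $IC(C,V)$ of each step has enough projectives and injectives.

We use neither [A2, §§7–8] nor the purity theorems on which those sections rely. Numbering follows the arXiv versions throughout.

### The counterexample on $\mathbb P^1$

*Proof of Theorem A(1).* Let $G=\{z\mapsto az+b\}$, and let $\chi$ be the character $a$. Both the conormal line at $\infty$ and the Lie algebra of the unipotent radical have weight $\chi$. Put $\operatorname{step}\chi=-1$ at $\infty$. Give step $0$ to all bundles on $\mathbb A^1$, whose stabilizer is $\mathbb G_m$. This s-structure is recessed and split.

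Let $i$ be the inclusion of $\infty$, and let $E$ be a line bundle whose fibre there has step $w$. Then $Li^*E$ has staggered degree $w$, and $Ri^!E=(E(\infty)/E)[-1]$ has staggered degree $w+2$. Thus $E\in\mathcal M_0$ for $w=-2,-1,0$, and $E$ is simple for $w=-1$.

For $n\in\mathbb Z$, let $N_n$ be the line bundle of degree $n$ with trivial fibre at $\infty$. The objects $S_n=N_n(-\infty)$ are simple and pairwise non-isomorphic. There are nonsplit exact sequences in $\mathcal M_0$:
$$0\to S_n\to N_n\to i_*k\to0,\qquad 0\to i_*\chi[-1]\to S_n(-\infty)\to S_n\to0 .$$
A projective surjecting onto $i_*k$ would surject onto every $N_n$, so it would have infinite length. Dually, $i_*\chi[-1]$ embeds in no injective. ∎

This also contradicts [A2, Theorem 7.6]. The proof there represents all Ext classes by chain maps out of one fixed locally free resolution, which is not possible in general.

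## 2. A single orbit

Fix $C$, and omit it from the notation. $\operatorname{Rep}$ denotes finite-dimensional representations.

**Lemma 2.1.** There is a cocharacter $\phi$ of $H$ such that, in every representation, the $\phi$-weights $\le w$ span the largest subrepresentation whose composition factors have step $\le w$. We have $H=R\ltimes N$, where $\phi$ grades $k[N]$ nonnegatively with finite-dimensional pieces. Representations all of whose factors have step $w$ are the same as $R$-modules of $\phi$-weight $w$.

*Proof.* By [AT2, §2.2], an s-structure on $C$ is a filtration of $\operatorname{Rep}H$ by Serre subcategories $\mathcal C_{\le w}$, bounded on each object, such that both $\mathcal C_{\le w}$ and $\mathcal C_{\ge w}=(\mathcal C_{\le w-1})^\perp$ are multiplicative for $\otimes$.

Since $\det E\subset E^{\otimes\dim E}$, an irreducible $V$ satisfies $\operatorname{step}\det V=\dim V\cdot\operatorname{step}V$. If $0\to W\to E\to V\to0$ is a nonsplit extension of irreducibles, then $E\in\mathcal C_{\ge\operatorname{step}W}$. Taking determinants gives $\operatorname{step}V\ge\operatorname{step}W$.

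Hence the filtration by steps is exact and compatible with tensor products. Such a filtration of the fibre functor is split by a cocharacter fpqc-locally [Z, Main Theorem 1.2]. It is then split over $k$, since the splittings form a scheme of finite type.

In a faithful representation, $H$ lies in the parabolic defined by $\phi$. Taking limits of $\phi$-conjugates shows that $H$ contains its Levi projection. The remaining claims follow, with $N$ the intersection of $H$ with the unipotent radical of the parabolic. ∎

Part (a) of the next lemma is known; compare [Do].

**Lemma 2.2.** Put $D=R^\circ_{\rm red}$.

(a) $\operatorname{Rep}R$ has enough projectives, or equivalently enough injectives, if and only if $D$ is linearly reductive. In that case its Loewy length is finite.

(b) If $D$ is linearly reductive, then for all $E\in\operatorname{Rep}H$ and all $q,w$,
$$\sum_{\operatorname{step}V=w}\big(\dim\operatorname{Ext}^q_H(V,E)+\dim\operatorname{Ext}^q_H(E,V)\big)<\infty .$$

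*Proof.* (a) Duality exchanges projectives and injectives. Let $Q\ne0$ be a finite-dimensional injective. Restriction to a subgroup with affine quotient preserves injectivity [J, I.4.12, I.5.13], and $R/D$ is finite.

On the unipotent radical $U$ of $D$, the module $Q$ is therefore a sum of copies of $k[U]$, so $U=1$. If $\operatorname{char}k=p$ and $D$ is not a torus, then $D$ contains $\alpha_{p^n}$ for all $n$. This forces $p^n\mid\dim Q$ for all $n$, which is impossible. So $D$ is linearly reductive.

Conversely, if $D$ is linearly reductive, then $E$ embeds in the finite-dimensional injective $\operatorname{Ind}_D^RE$. In characteristic $0$ the category is semisimple. In characteristic $p$, the group $D$ is a torus, and each simple module embeds in an injective $\operatorname{Ind}_D^R\lambda$ of dimension $\dim k[R/D]$. This bounds the Loewy length.

(b) The module $A=k[H/D]=k[N]\otimes k[R/D]$ has nonnegative weights and finite-dimensional weight spaces. Thus $E$ has an injective resolution with terms $Q^q=E\otimes(A/k)^{\otimes q}\otimes A$, each with finite-dimensional weight spaces. Now
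$$\sum_{\operatorname{step}V=w}\dim\operatorname{Hom}(V,Q^q)\le\dim Q^q_w.$$
For the other summand, use $\operatorname{Ext}^q(E,V)=\operatorname{Ext}^q(V^*,E^*)$. ∎

## 3. A local description of staggered sheaves

Let $D(X)$ be the bounded derived category of equivariant quasi-coherent sheaves, and let $D_c(X)=D^b_G(X)$ be its coherent part. We use the standard formalism of [AB, §2] and [A1, §2]. In particular, coherent complexes extend from open subsets.

Put $\Gamma_CF=R\Gamma_C(F|_{U_C})$, so that there is a triangle $\Gamma_CF\to F|_{U_C}\to J_CF\to$. Removing closed orbits one at a time gives the following dévissage.

**(3.1)** For $Z$ closed, $R\Gamma_ZF$ is an iterated extension of the direct images from $U_C$ of the complexes $\Gamma_CF$, for $C\subset Z$.

In the next two lemmas, $C$ is closed in $X$, with ideal $I$ and open complement $j:U\to X$.

**Lemma 3.1.** On quasi-coherent sheaves there is an increasing exhaustive family of exact subfunctors $\sigma_w$ of the identity, with the following properties.

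1. $F/\sigma_wF$ is supported on $C$, and only bundles of step $>w$ occur in it. It has finite length if $F$ is coherent. Only bundles of step $\le w$ occur in $\sigma_wF$.
2. For coherent $F$, we have $\sigma_wF=F$ if and only if $F/IF$ has steps $\le w$.
3. $\operatorname{gr}_wF=\sigma_wF/\sigma_{w-1}F$ is killed by $I$, so it is an $R_C$-module. Its composition factors are the bundles of step $w$ occurring in $F$.
4. If $\sigma_wF=F$ and $\sigma_wT=0$, then $\operatorname{Ext}^\bullet(F,T)=0$.

*Proof.* Consider an extension of sheaves $0\to W\to E\to V\to0$, with $V,W$ irreducible on $C$ and $\operatorname{step}V\le\operatorname{step}W$. The action map $I/I^2\otimes V\to W$ vanishes by recessedness. So $E$ is an $H_C$-module, and it splits if the inequality is strict.

Thus a coherent sheaf $T$ supported on $C$ has a unique quotient $q_wT$ with steps $>w$ whose kernel has steps $\le w$. The functor $q_w$ is exact.

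Now let $F$ be any coherent sheaf, and suppose $F/IF$ has steps $\le s$. Then $I^nF/I^{n+1}F$ has steps $\le s-n$. Therefore $q_w(F/I^nF)$ stabilizes; call its stable value $q_wF$. This functor is exact by Artin–Rees. Put $\sigma_wF=\ker(F\to q_wF)$, and extend by filtered colimits. This gives (1) and (2).

For (3), take $F$ coherent and put $T=\operatorname{gr}_wF$. The factors of $IT/I^2T$ have step both equal to $w$ and less than $w$, so $IT=0$. The last claim follows from exactness.

For (4), the injective hull $Q$ of $T$ satisfies $\sigma_wQ\cap T=\sigma_wT=0$. Hence $\sigma_wQ=0$ and $\sigma_w(Q/T)=0$. Thus $T$ has an injective resolution killed by $\sigma_w$, and $F$ has no nonzero map to any of its terms. ∎

**Lemma 3.2.** For $F\in D_c(X)$, the sheaf $\sigma_w\mathcal H^i\Gamma_CF$ has finite length, and it vanishes for $w\ll0$. For $F'\in D_c(U)$, the sheaf $\sigma_wR^ij_*F'$ is coherent.

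*Proof.* Put $T=\mathcal H^i\Gamma_CF$, and let $T_n\subset T$ be the annihilator of $I^n$. At a generic point of $C$, the stalk of $T$ is local cohomology at the maximal ideal, so it is Artinian. Thus $T_1$ is a bundle of finite rank on $C$.

The embeddings $T_{n+1}/T_n\hookrightarrow\mathcal Hom(I^n/I^{n+1},T_1)$ show that these quotients have finite length and that their steps tend to $+\infty$. This proves the first claim. For the second, extend $F'$ to $X$ and use the local cohomology triangle. ∎

For any orbit $C$, say that a pair $(V,i)$ *occurs* in a complex if $V$ occurs in its $\mathcal H^i$. The *degree* of the pair is $i+\operatorname{step}V$. Define
$$a_C(F)=\sup\{\text{degrees occurring in }F|_{U_C}\},\qquad b_C(F)=\inf\{\text{degrees occurring in }\Gamma_CF\}.$$
For coherent $F$ we have $a_C(F)<+\infty$ and $b_C(F)>-\infty$.

Apply Lemma 3.1(4) to $\operatorname{Ext}^{i-m}(\mathcal H^iF,\mathcal H^m\Gamma_CF')$ for $m\le i$, and then use (3.1). This gives:

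**(3.2)** If $a_C(F)<b_C(F')$, then $\operatorname{Hom}(F|_{U_C},\Gamma_CF')=0$. If this inequality holds for all $C$ in a closed set $Z$, then restriction to $X\setminus Z$ is injective on $\operatorname{Hom}(F,F')$.

For closed $C$, we use Deligne's décalage formula to define subcomplexes $t_nF\subset F$:
$$(t_nF)^i=\sigma_{n-i}F^i\cap d^{-1}(\sigma_{n-i-1}F^{i+1}).$$
Exactness of the $\sigma_w$ gives $\mathcal H^i(t_nF)=\sigma_{n-i}\mathcal H^iF$. So $t_n$ is a functor on $D(X)$, and $a_C(t_nF)\le n$. The quotient $F/t_nF$ is supported on $C$ and has only degrees $>n$.

The next proposition recovers results of [AT1] and [A2, §4] in the explicit form we need.

**Proposition 3.3.** $\mathcal M_r(X)$ consists of the $F\in D_c(X)$ with $a_C(F)\le r(C)\le b_C(F)$ for all $C$. Moreover, let $C$ be closed, with complement $j:U\to X$, and put $\rho=r(C)$.

1. The objects supported on $C$ form a Serre subcategory $\mathcal M_C$. It is equivalent to $\operatorname{Rep}R_C$ via $E\mapsto\bigoplus_wE_w[w-\rho]$.
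2. Restriction $\mathcal M_r(X)\to\mathcal M_r(U)$ has right adjoint $t_\rho Rj_*$. The functor $j_{!*}=t_{\rho-1}Rj_*$ produces staggered sheaves with $a_C<\rho<b_C$.
3. $\mathcal M_r(X)$ has finite length. Its simple objects are those of $\mathcal M_C$ and the $j_{!*}S$ with $S$ simple.

*Proof.* By Lemma 3.1(2), the conditions $a_C\le r(C)$ define the staggered aisle $D^{\le0}$ of [AT2, §2.5]. We show by induction on the number of orbits that the conditions $b_C\ge r(C)$ complete it to a t-structure. Orthogonality is (3.2).

Given $F\in D_c(X)$, let $F'$ be the fibre of $F\to Rj_*\tau^{\ge1}(F|_U)$, where $\tau$ is staggered truncation. Then $\Gamma_CF'=\Gamma_CF$, so $t_\rho F'$ is coherent by Lemma 3.2. It lies in $D^{\le0}$. The cone $B$ of $t_\rho F'\to F$ satisfies $B|_U=\tau^{\ge1}(F|_U)$ and $\Gamma_CB=F'/t_\rho F'$. This is the required truncation triangle.

(1) For an object of $\mathcal M_C$, the sheaf $\mathcal H^i$ has only step $\rho-i$. By Lemma 3.1(4), the complex splits, and there are no maps between summands in different degrees.

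(2) We have $\Gamma_C(t_nRj_*F)=(Rj_*F/t_nRj_*F)[-1]$. So $t_nRj_*F$ has $a_C\le n$ and $b_C\ge n+2$. The adjunction follows from (3.2).

(3) Let $S\in\mathcal M_r(U)$ be simple. By (3.2), $j_{!*}S$ has no nonzero subobject or quotient in $\mathcal M_C$, so it is simple. The cone of $j_{!*}S\to t_\rho Rj_*S$ lies in $\mathcal M_C$. For any $M$, the map $M\to t_\rho Rj_*(M|_U)$ has kernel in $\mathcal M_C$. Left exactness of the right adjoint and induction finish the proof. ∎

Thus $S=IC(C',V')$ is obtained from $V'[-e]$ on $U_{C'}$, where $e=r(C')-\operatorname{step}V'$, by applying $j_{!*}$ one orbit at a time. We record two consequences.

**(3.3)** For $C\ne C'$, we have $S|_{U_C}=t_{r(C)-1}J_CS$ and $a_C(S)<r(C)<b_C(S)$. Any bundle on $C$ occurring in $\mathcal H^iS$ or $\mathcal H^{i+1}\Gamma_CS$ occurs in $\mathcal H^iJ_CS$.

**(3.4)** There is a constant $c$, depending only on $X$, such that $\mathcal H^iJ_CS=0$ unless $e\le i\le e+c$. Indeed, each $Rj_*$ has finite cohomological dimension, and $t_n$ does not enlarge the cohomological range.

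**Proposition 3.4.** Let $S=IC(C,V)$ and $S'=IC(C',V')$, with $C'\not\subset\partial C$. Put $w=\operatorname{step}V$ and $\rho=r(C)$. If $C'=C$, then $\operatorname{Ext}^1(S,S')$ embeds in $\operatorname{Ext}^1_{R_C}(V,V')$. Otherwise there are embeddings
$$\operatorname{Ext}^1(S,S')\hookrightarrow\operatorname{Hom}_{R_C}(V,\operatorname{gr}_w\mathcal H^{\rho-w}J_CS'),$$
$$\operatorname{Ext}^1(S',S)\hookrightarrow\operatorname{Hom}_{R_C}(\operatorname{gr}_w\mathcal H^{\rho-w-1}J_CS',V).$$
They are isomorphisms when $X=U_C$.

*Proof.* An orbit outside $U_C$ either misses the support of $S$ or lies in $\partial C$. In the second case both objects satisfy the strict inequalities of (3.3) there. By (3.2), restriction to $U_C$ is injective on both Ext groups. So assume $X=U_C$. The case $C'=C$ is then Proposition 3.3(1).

Otherwise put $J=J_CS'$, so that $S'=t_{\rho-1}J$. Since $\operatorname{Hom}^\bullet(S,J)=0$, statement (3.2) gives
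$$\operatorname{Hom}(S,S'[1])=\operatorname{Hom}(S,J/t_{\rho-1}J)=\operatorname{Hom}(S,t_\rho J/t_{\rho-1}J).$$
It also gives
$$\operatorname{Hom}(S',S[1])=\operatorname{Hom}((t_{\rho-1}J/t_{\rho-2}J)[-1],S).$$
These are Hom groups in $\mathcal M_C$, and Proposition 3.3(1) identifies them as stated. ∎

By Lemma 3.2, the module $\bigoplus_w\operatorname{gr}_w\mathcal H^{n-w}J_CS'$ is finite-dimensional for fixed $n$ and $S'$. Apply Proposition 3.4 with the roles of $S,S'$ exchanged, and use Lemma 2.2 for objects on the same orbit. We obtain:

**(3.5)** In the virtually split case, all $\operatorname{Ext}^1$ groups between simple objects are finite-dimensional. Moreover, $IC(C,V)$ has nonsplit extensions, in either direction, with only finitely many simple objects supported on $\overline C$.

**Lemma 3.5.** Let the s-structure be virtually split, $F\in D_c(U_C)$ and $n\in\mathbb Z$.

1. Only finitely many pairs $(V,i)$ on $C$ of degree $\ge n$ have $\operatorname{Hom}(F,V[-i])\ne0$.
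2. Only finitely many pairs of degree $\le n$ have $\operatorname{Hom}(V[-i],F)\ne0$.

*Proof.* In (1), $i$ is bounded above because $F$ is bounded, and $\operatorname{step}V$ is bounded above by Lemma 3.1(4). In (2), both are bounded below, by Lemmas 3.1(4) and 3.2 applied to $\Gamma_CF$. In each case, only finitely many values of $(\operatorname{step}V,i)$ remain.

Let $\iota:C\to U_C$ be the inclusion. For fixed $i$, adjunction reduces the claims to finitely many cohomology sheaves of $L\iota^*F$ or $R\iota^!F$. Now apply Lemma 2.2(b). ∎

## 4. Loewy length

*Proof of Theorem E(1).* The number $\ell$ is finite by Lemma 2.2. Let $Z$ be the union of the closed orbits, and put $U=X\setminus Z$. Objects supported on $Z$ have Loewy length at most $\ell$. By induction on $h$, objects on $U$ have Loewy length at most $m=(\ell+1)^h-1$.

Restriction to $U$ has a right adjoint $E$ with $E(S)|_U=S$. If $S$ is simple, then $E(S)$ has no nonzero subobject supported on $Z$. So its socle is simple, and the quotient by the socle is supported on $Z$. Hence $\operatorname{rad}^{\ell+1}E(S)=0$.

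Every map $M|_U\to S$ comes from a map $M\to E(S)$. It follows that
$$(\operatorname{rad}^{\ell+1}M)|_U\subset\operatorname{rad}(M|_U).$$
Iterating, $\operatorname{rad}^{m(\ell+1)}M$ is supported on $Z$. So $M$ has Loewy length at most $m(\ell+1)+\ell=(\ell+1)^{h+1}-1$. ∎

The next lemma is standard. A similar maximal-length argument appears in [CW].

**Lemma 4.1.** In a $k$-linear finite-length category whose simple objects have endomorphism ring $k$, consider these conditions.

- (P1) There are enough projectives.
- (P2) For each simple $S$, the objects with top $S$ have bounded length.
- (P3) For each simple $S$, we have $\sum_{S'\text{ simple}}\dim\operatorname{Ext}^1(S,S')<\infty$.

Then (P1) ⇔ (P2) ⇒ (P3). If Loewy lengths are bounded, all three are equivalent.

*Proof.* If $P$ is a projective cover of $S$, every object with top $S$ is a quotient of $P$, and $\operatorname{Ext}^1(S,S')=\operatorname{Hom}(\operatorname{rad}P,S')$. So (P1) implies (P2) and (P3).

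A nonsplit extension of $M$ by a simple subobject has the same top as $M$. Under (P2), an object of maximal length with top $S$ is therefore projective. This gives (P1).

Finally, assume (P3), and let $M$ have top $S$. For $n\ge1$ there is an embedding
$$\operatorname{Hom}(\operatorname{rad}^nM,S')\hookrightarrow\operatorname{Ext}^1(M/\operatorname{rad}^nM,S').$$
By induction, the composition factors of $M/\operatorname{rad}^nM$ lie in a finite multiset depending only on $S$ and $n$. A bound on Loewy length now gives (P2). ∎

*Proof of Theorem E(3).* Fix $S=IC(C,V)$. Suppose that $IC(C',V')$, with $C'\not\subset\overline C$, has a nonsplit extension with $S$ in either direction. Proposition 3.4 and (3.4) bound $\operatorname{step}V'$. Together with (3.5), this gives (P3) and its dual in the subcategory. Apply Lemma 4.1 and Theorem E(1). ∎

## 5. Existence of projectives

### Proof of Theorem B

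Suppose the two conditions hold. Proposition 3.4 and (3.5) give (P3). Theorem E(1) and Lemma 4.1 then give enough projectives.

Conversely, suppose there are enough projectives. Property (P2) passes to Serre subcategories. It also passes to open subsets. To see this, remove one closed orbit, with complement $U$. By (3.2),
$$\operatorname{Hom}(j_{!*}M,S')\hookrightarrow\operatorname{Hom}(M,S'|_U).$$
So if $M$ has simple top $S$, then $j_{!*}M$ has simple top $j_{!*}S$. Its length is at least that of $M$.

Thus $\mathcal M_r(U_C)$ and $\operatorname{Rep}R_C$ have enough projectives. Lemma 2.2(a) shows that the s-structure is virtually split.

Let $V$ have step $w$, and suppose it occurs in $E=\operatorname{gr}_w\mathcal H^{r(C)-w}J_CS$. Its projective cover $P_V$ in $\operatorname{Rep}R_C$ maps nontrivially to $E$. Hence some composition factor $V_1$ of $P_V$ embeds in $E$. Proposition 3.4 gives
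$$\operatorname{Ext}^1_{U_C}(IC(C,V_1),S|_{U_C})\ne0.$$
There are finitely many choices of $V_1$. By (P3) on $U_C$, there are therefore finitely many choices of $S$.

For injectives, use socles, injective hulls and the second formula of Proposition 3.4 in the same argument. ∎

*Remark.* For a fixed $r$, the two properties are not equivalent. In the $\mathbb P^1$ example, take $\operatorname{step}\chi=-2$ and let $r(\infty)-r(\mathbb A^1)$ be odd. By parity, Theorem B gives enough projectives but not enough injectives.

### Proof of Theorem C

**(a) or (b) implies (c).** The complexes $J_CS$ do not depend on $r(C)$. Vary $r(C)$ and apply Theorem B.

From now on assume that the s-structure is virtually split. Write $(\mathrm F_r)$ for the finiteness condition in (d) for a single $r$. Since $\operatorname{Ext}^1(S,S')=\operatorname{Hom}(S[-1],S')$, condition $(\mathrm F_r)$ and (3.5) give (P3), and likewise its dual. So $(\mathrm F_r)$ implies that $\mathcal M_r(X)$ has enough projectives and injectives. In particular, **(d) implies (a) and (b)**. The next two steps prove that (c) implies (d).

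**Condition (c) for $r$ implies $(\mathrm F_r)$.** By (c) and (3.3), a given pair $(V,i)$ on $C$ occurs in $S|_{U_C}$ or in $\Gamma_CS$ for only finitely many simple $S$. Fix $F\in D_c(X)$.

Suppose $\operatorname{Hom}(F,S)\ne0$. By (3.1), there are $C$ and $i$ with $\operatorname{Hom}(F|_{U_C},T[-i])\ne0$, where $T=\mathcal H^i\Gamma_CS$. By Lemma 3.1(4), we may replace $T$ by $\sigma_sT$ for $s\gg0$, which has finite length. So some pair $(V,i)$ occurring in $\Gamma_CS$ satisfies $\operatorname{Hom}(F|_{U_C},V[-i])\ne0$. Its degree is at least $r(C)$. Lemma 3.5(1) leaves finitely many pairs, and hence finitely many $S$.

Suppose $\operatorname{Hom}(S,F)\ne0$. Then there are $C$ and $i$ with $\operatorname{Hom}(T[-i],\Gamma_CF)\ne0$, where $T=\mathcal H^i(S|_{U_C})$. By Lemmas 3.1 and 3.2, we may replace $T$ by $T/\sigma_sT$ for $s\ll0$, which has finite length. So some pair $(V,i)$ occurring in $S|_{U_C}$ satisfies $\operatorname{Hom}(V[-i],F|_{U_C})\ne0$. Its degree is at most $r(C)$, and Lemma 3.5(2) applies.

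**$(\mathrm F_r)$ is independent of $r$.** Indicator functions of closed sets generate the group of perversities. It therefore suffices to deduce $(\mathrm F_{r'})$ from $(\mathrm F_r)$ when $r'=r\pm1_Z$ with $Z$ closed.

The $r'$-simple objects supported on $Z$ are the $r$-simple ones shifted by $[\mp1]$, so $(\mathrm F_r)$ applies to them. Let $S'$ be any other $r'$-simple object.

Take $r'=r+1_Z$. For $C\subset Z$, (3.3) gives $a_C(S')\le r(C)$ and $b_C(S')\ge r(C)+2$. So $S'$ lies in $\mathcal M_r(X)$ and has no nonzero subobject supported on $Z$. Its restriction to $X\setminus Z$ is simple. Hence its socle in $\mathcal M_r(X)$ is simple and determines $S'$.

If $S'$ has a nonzero map to or from $F$, it has a composition factor $S$ in a finite set depending only on $F$. The projective cover $P(S)$ then maps nontrivially to $S'$. So the socle of $S'$ is a composition factor of $P(S)$, which leaves finitely many $S'$.

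For $r'=r-1_Z$, the object $S'$ lies in $\mathcal M_r(X)$ and has simple top. The same argument works with injective hulls. ∎

### Proof of Theorem D

Fix $r$ and $C'$, and let $S$ range over the objects $IC(C',L)$. We prove the following statement by descending induction on $C$:

> Each pair $(V,i)$ on $C$ occurs in $J_CS$ for only finitely many $S$.

This gives condition (c). Since $J_CS=0$ unless $C\subset\partial C'$, we may assume (i) or (ii). Fix $(V,i)$.

**Case (i).** Put $K=H_C^\circ$. This group is linearly reductive, $H_C/K$ is étale, and $[U_C/G]$ has affine diagonal. By [AHR, Theorem 1.1], there is an affine étale morphism
$$f:[\operatorname{Spec}A/K]\to[U_C/G]$$
and a $K$-fixed point above $C$ at which $f$ induces the inclusion $K\subset H_C$. Define
$$\Phi(F)=\operatorname{Hom}_K\big(V,\Gamma(\operatorname{Spec}A,f^*F)\big).$$
This functor is exact and commutes with filtered colimits. Also $\Phi(V)\ne0$, since $f^*V$ surjects onto its fibre at the fixed point. So if $(V,i)$ occurs in $J_CS$, then $H^i\Phi(J_CS)\ne0$.

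Apply (3.1) on $U_C\setminus C$, and write each local cohomology sheaf as a union of subsheaves of finite length. We obtain an orbit $\iota:C_1\to U_C$, with $C_1\ne C$, and a pair $(W,q)$ occurring in $\Gamma_{C_1}S$ such that
$$H^i\Phi(R\iota_*W[-q])\ne0.$$

The base change $f_1$ of $f$ to $BH_{C_1}$ is affine and étale, hence finite. So $E=(f_{1*}(V^*\otimes\mathcal O))^*$ is a finite-dimensional $H_{C_1}$-module, independent of $S$. Flat base change and the projection formula identify the last displayed group with $\operatorname{Hom}_{C_1}(E[-i],W[-q])$.

The pair $(W,q)$ has degree at least $r(C_1)$. Lemma 3.5(1), applied to the scheme $C_1$, leaves finitely many pairs. By induction and (3.3), each occurs in $\Gamma_{C_1}S$ for only finitely many $S$. When $C_1=C'$, this last assertion is immediate.

**Case (ii).** By (3.4), only finitely many values of $\operatorname{step}L$ can contribute. Tensoring with $\lambda\in\Lambda$ preserves all the invariants $a$ and $b$, so
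$$IC(C',L\otimes\lambda)=IC(C',L)\otimes\lambda.$$
It therefore suffices to treat a single family $S_0\otimes\lambda$, with $\lambda\in\Lambda$.

Put $w=\operatorname{step}V$. If $(V,i)$ occurs in $J_C(S_0\otimes\lambda)$, then $V\cong W\otimes\lambda|_C$ for one of the finitely many composition factors $W$ of $\operatorname{gr}_w\mathcal H^iJ_CS_0$. Taking determinants determines $(\lambda|_C)^{\dim V}$. The character group of $H_C$ is finitely generated, so there are finitely many possibilities for $\lambda|_C$. By (ii), there are finitely many for $\lambda$. ∎

## 6. Nilpotent cones

*Proof of Theorem A(2).* For an $\mathfrak{sl}_2$-triple $(e,h_e,f)$, the cocharacter $t\mapsto(t^{-h_e},t^2)$ fixes $e$. By $\mathfrak{sl}_2$-theory, its centralizer in the stabilizer is a Levi factor. Its weights on the unipotent radical and on the conormal space are negative. These cocharacters define a recessed split s-structure.

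**The case $n\le3$.** The zero orbit satisfies condition (i) of Theorem D. In any remaining pair, $C'$ is the regular orbit. Its stabilizer has a one-dimensional Levi factor and a nontrivial unipotent radical. Splitness forces $\phi_{C'}\ne1$, so there are finitely many irreducibles of each step. Thus (ii) holds with $\Lambda=0$.

**The case $n\ge4$.** Fix any recessed s-structure. Let $C$ be the orbit of rank one, and let
$$C'=\{x:x^2=0,\ \operatorname{rk}x=2\},\qquad j:C'\hookrightarrow Y=C\cup C'.$$
On $C'$ consider the rank two bundle $\mathcal E=\operatorname{im}x$, and put
$$L_m=\operatorname{Sym}^{2m}\mathcal E\otimes(\det\mathcal E)^{-m}\qquad(m\ge0).$$
The stabilizer contains an $SL_2$ acting by its standard representation on the fibre of $\mathcal E$. So the $L_m$ are irreducible and distinct. They are self-dual, and therefore have step $0$.

Since $C'$ is closed in $U_C\setminus C$, for $r=0$ we have $\mathcal H^0J_C\,IC(C',L_m)=j_*L_m$. By Theorem B, it suffices to show that $\mathcal O_C$ occurs in every $j_*L_m$.

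The Slodowy slice at $e=E_{12}$ consists of the traceless matrices
$$x=\begin{pmatrix}a&1&0\\ c&a&u\\ v&0&y\end{pmatrix},\qquad y\in\mathfrak{gl}_{n-2}.$$
The equation $x^2=0$ forces $a,c,u,v$ to vanish. So the slice meets $Y$ in the affine variety
$$\Sigma=e+\{y\in\mathfrak{sl}_{n-2}:\operatorname{rk}y\le1\}.$$
By transversality, $G\times\Sigma\to Y$ is smooth, and $\Sigma\cap C=\{e\}$ as schemes. Thus restriction of equivariant sheaves to $\Sigma$ is exact and commutes with $j_*$.

The block-diagonal Levi factor $R$ of the stabilizer of $e$ preserves $\Sigma$. On $\Sigma\setminus\{e\}$ there is an $R$-equivariant splitting $\mathcal E=\operatorname{im}e\oplus\operatorname{im}y$ into line bundles. Hence $L_m$ has a trivial summand there, and so a nonzero $R$-invariant section $s$.

Choose a coherent $F\subset j_*L_m$ such that $s\in M=\Gamma(\Sigma,F|_\Sigma)$. The module $M$ is finitely generated and torsion-free. By Krull's intersection theorem, $s$ has nonzero image in some $\mathfrak m_e^qM/\mathfrak m_e^{q+1}M$. This quotient is the fibre of the bundle $I_C^qF/I_C^{q+1}F$. It has a nonzero vector fixed by the Levi factor, so the bundle has a trivial composition factor. Hence $\mathcal O_C$ occurs in $j_*L_m$. ∎

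## 7. Sharpness of the Loewy bound

*Proof of Theorem E(2).* On $\mathbb P^1$ with its $\mathbb G_m$-action, give the conormal lines at $0$ and $\infty$ step $-1$. Give $X_h=(\mathbb P^1)^h$ the product s-structure. The invariants $a$ and $b$ are additive for $\boxtimes$. The sheaf $\mathcal O_{\mathbb P^1}$ has $(a,b)=(0,2)$ at each fixed point and $(0,0)$ on $\mathbb G_m$.

Set $r_0=0$, and define $r_{h+1}$ by this table.

| Orbit $C\subset X_h$ | $r_{h+1}(C\times0)$ | $r_{h+1}(C\times\mathbb G_m)$ | $r_{h+1}(C\times\infty)$ |
|---|---|---|---|
| a point | $r_h(C)$ | $r_h(C)$ | $r_h(C)+2$ |
| not a point | $r_h(C)+1$ | $r_h(C)$ | $r_h(C)+1$ |

Let $p:X_{h+1}\to X_h$ be the projection. By Proposition 3.3, $p^*$ gives an exact functor $\mathcal M_{r_h}\to\mathcal M_{r_{h+1}}$. It is fully faithful, so it preserves nonsplit extensions.

If a simple object $S$ is not supported at a point, then $p^*S$ satisfies the strict inequalities of (3.3) on all its boundary orbits. So $p^*S$ is simple.

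If $\delta$ is simple and supported at a point, the same calculation shows that the following three objects are simple:
$$\delta^-=\delta\boxtimes(\mathcal O([\infty])/\mathcal O)[-1],\qquad\delta^0=\delta\boxtimes\mathcal O([\infty]-[0]),\qquad\delta^+=\delta\boxtimes\mathcal O_0 .$$
They are the factors, from bottom to top, of a composition series of $p^*\delta$. Its two consecutive length-two subquotients are $\delta\boxtimes\mathcal O(-[0])$ and $\delta\boxtimes\mathcal O([\infty])$. Both are indecomposable.

We claim that $\mathcal O_{X_h}$ has a composition series $0=M_0\subset M_1\subset\cdots$ of length $2^{h+1}-1$ with two properties:

- exactly the odd-numbered factors are supported at points;
- every $M_i/M_{i-2}$ is nonsplit.

This is clear for $h=0$. Given such a series for $h$, apply $p^*$ and refine each $p^*\delta$ as above. The new length is $3\cdot2^h+(2^h-1)=2^{h+2}-1$, and the first property persists. Two kinds of consecutive pairs remain to be checked.

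If $0\to S\to F\to\delta\to0$ is nonsplit, the Künneth formula gives
$$\operatorname{Hom}(\delta^-,p^*F)=\operatorname{Hom}(\delta,F)=0.$$
So the subobject of $p^*F$ with factors $p^*S$ and $\delta^-$ is nonsplit.

If $0\to\delta\to F\to S\to0$ is nonsplit, then
$$\operatorname{Hom}(p^*F,\delta^+)=\operatorname{Hom}(F,\delta)=0.$$
So the quotient with factors $\delta^+$ and $p^*S$ is nonsplit. This proves the claim.

Finally, $\operatorname{rad}M_i=M_{i-1}$, by induction on $i$. Indeed, a map from $M_i$ to a simple object kills $\operatorname{rad}M_{i-1}=M_{i-2}$. If it were nonzero on $M_{i-1}$, it would split $M_i/M_{i-2}$. Thus $\mathcal O_{X_h}$ is uniserial of length $2^{h+1}-1$. ∎

*Remark.* The top of $M_{2^h}$ belongs to the open orbit. So $M_{2^h}$ is a quotient of a standard object, which must have Loewy length at least $2^h$. For $h\ge2$ this contradicts [A2, Theorem 7.3], according to which standard objects have semisimple radical. The construction of projectives in [A2] uses that statement, so it does not establish existence even for smooth toric varieties. Theorem D does.
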